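\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newcommand{\algname}[1]{\textnormal{\textsc{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}

\title{Local Approximation of Vertex Cover and Matching\\from Asymptotic Dimension Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vertex cover and matching in the LOCAL model on graph classes of finite asymptotic dimension. Earlier transfer theorems use the dimension to extend an existing algorithm to graphs that locally resemble its inputs. We show that for these two problems the dimension alone is enough. On every such class, minimum weight vertex cover has a deterministic $(2+\eps)$-approximation in a constant number of rounds. Maximum matching has a $(1-\eps)$-approximation in $O(\log^* n)$ deterministic rounds, and in expectation in a constant number of randomized rounds. For deterministic algorithms, the constant $2$ and the bound $\log^* n$ are optimal already on cycles.

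Our algorithm runs a greedy proposal process on every set of bounded diameter. Each vertex then keeps the longest list of proposals that it made in any run. A good partition of the graph has to exist, but it is never computed.

The proof uses a partition at only one scale, and it allows a bounded number of exceptional edges per vertex. It therefore also covers all classes of bounded merge-width and all classes of bounded arboricity. The new cases include string graphs, intersection graphs of balls in any fixed dimension, and graphs of bounded twin-width.
\end{abstract}

\section{Introduction}

Asymptotic dimension is used in distributed computing to show that an algorithm designed for one class keeps a good ratio on another class. This leaves a basic question. Is the first algorithm needed, or does a bound on the dimension already make local approximation possible? We answer this question for vertex cover and matching.

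On general graphs, a constant-factor approximation of either problem requires $\Omega(\sqrt{\log n/\log\log n})$ rounds, even with randomization \cite{KMW16}. Much work has therefore gone into finding classes that escape this bound. On graphs of bounded arboricity, Solomon \cite{Sol18} gives a constant-round $(2+\eps)$-approximation of vertex cover and an $O(\log^* n)$-round approximation scheme for matching. Amiri, Siebertz, and Wawrzyniak \cite{ASW26} reach the exact factor two for vertex cover on graphs excluding a minor. For bounded neighbourhood independence, Barenboim and Oren \cite{BO19} approximate maximum matching within $2+\eps$ in $O(\log^* n)$ rounds. None of these families contains all complete bipartite graphs.

Bonamy, Gavoille, Picavet, and Wesolek \cite{BGPW25} brought asymptotic dimension into this area, in their work on $K_{2,t}$-minor-free graphs. Bonamy and coauthors \cite{BDG26} developed it into a transfer theorem. A uniform $\alpha$-approximation on a source class gives ratio $\alpha(d+1)+1$ on a target class of dimension $d$. The target must be locally nice, meaning that its balls belong to the source class except in isolated regions of bounded diameter. Wawrzyniak \cite{Waw26} lowered the ratio to $\alpha+\eta$ under local niceness at a larger scale. His paper is our starting point.

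These theorems need the source algorithm because dimension only promises that a good partition exists. A deterministic constant-round algorithm cannot find such a partition even on a cycle \cite{CHW08,LW08}. When degrees are unbounded, a vertex may also lie in an unbounded number of candidate parts.

\paragraph{Our results.}
We prove two theorems. They apply to every class of finite asymptotic dimension, with no source algorithm and no assumption of heredity, sparsity, or local niceness.

Theorem~\ref{thm:A} gives a deterministic constant-round $(2+\eps)$-approximation of minimum weight vertex cover. Theorem~\ref{thm:B} gives a $(1-\eps)$-approximation of maximum matching. It takes a constant number of randomized rounds, or $O(\log^* n)$ deterministic rounds. Section~\ref{sec:limits} explains why the constant $2$ and the bound $\log^* n$ cannot be improved.

Both theorems hold under the weaker hypothesis of Definition~\ref{def:cluster}, which concerns only closed neighbourhoods. This hypothesis is a common generalization of finite asymptotic dimension, bounded merge-width, and bounded arboricity. We do not obtain a corresponding theorem for dominating set. For that problem a constant number of deterministic rounds is known to be insufficient, and the case of $O(\log^* n)$ rounds remains open.

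The main step is the algorithm \algname{MergedOffers}. It treats every set of bounded diameter as a possible part and merges the resulting local solutions. Two monotonicity properties make this work. Additional competitors never increase what a proposing vertex obtains, so the merged solution is feasible up to a constant factor. Additional proposals never decrease what a receiving vertex obtains, so the merged solution is not much worse than the solution given by the unknown partition.

\paragraph{Earlier ideas.}
Our proposals are those of Gale and Shapley \cite{GS62} with a common priority order. Their closure under maxima is an analogue of the lattice of stable matchings \cite{Knu76}. Asking for a few more neighbours than necessary, to absorb a sparse set of edges, follows Solomon \cite{Sol18}. Overlapping local solutions are combined through Hall's theorem by Brandt and coauthors \cite{BMN25}. Two recent preprints use local Hall structures \cite{Log26} and proposal lists examined on local subgraphs \cite{Max26} for matching on general graphs. These three works aim at logarithmic or nearly logarithmic time.

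Our amplification steps adapt known methods. They are the primal-dual method of Bar-Yehuda and Even \cite{BE81}, the auction of Assadi, Liu, and Tarjan \cite{ALT21}, and the random bipartitions of Lotker, Patt-Shamir, and Pettie \cite{LPP15}. We also replace random choices by their expectations, as in \cite{Kuh05,AS26}, and split vertices into slots, as in \cite{ST93}.

\section{Model and definitions}

All graphs are finite and simple. The network is denoted by $G$, and $n\coloneqq|V(G)|$. The \textbf{weak diameter} of a vertex set is the largest distance in $G$ between two of its elements. In the power $G^s$, two distinct vertices are adjacent when their distance in $G$ is at most $s$.

\subsection{The local model}

We work in the LOCAL model, with synchronous rounds, messages of arbitrary finite length, and computable local rules. Vertices have distinct integer identifiers. They know the accuracy $\eps\in(0,1)$ and the two constants of Definition~\ref{def:cluster}. Only the last step of the deterministic matching algorithm needs more. There we assume that $n$ is known and that identifiers are polynomially bounded in $n$.

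\subsection{Covers and matchings}

Let $H$ be a graph with nonnegative rational vertex weights $w$, also called \textbf{capacities}. For a function $y$ on the edges, the \textbf{load} of a vertex $v$ is $y(v)\coloneqq\sum_{e\ni v}y(e)$. The \textbf{value} of $y$ is $|y|\coloneqq\sum_e y(e)$.

A \textbf{$w$-matching} is a nonnegative function $y$ with $y(v)\le w(v)$ for all $v$. Let $\nu_w(H)$ be the largest value of a $w$-matching. By weak duality, every vertex cover, integral or fractional, has weight at least $\nu_w(H)$. We write $\nu(H)$ for the size of a maximum matching. For bipartite $H$ and unit capacities, $\nu_w(H)=\nu(H)$.

\subsection{The geometry of the class}

A class has \textbf{asymptotic dimension} at most $d$, with \textbf{control function} $f$, if the following holds for each of its graphs $G$ and each $s\ge1$. The vertices can be given $d+1$ colours so that all monochromatic components of $G^s$ have weak diameter at most $f(s)$. We need much less than this.

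\begin{definition}\label{def:cluster}
Let $K,D\ge0$ be integers. A graph $G$ is \textbf{$(K,D)$-clusterable} if there are a partition $\PP$ of $V(G)$ and sets $X_u\subseteq N(u)$, for $u\in V(G)$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every part of $\PP$ has weak diameter at most $D$.
\item Every set $X_u$ has at most $K$ elements.
\item For every vertex $v$, the set $\{u\in N(v):v\notin X_u\}$ meets at most $K$ parts.
\end{enumerate}
\end{definition}

A \textbf{neighbourhood cover} of \textbf{overlap} $K$ is a family of vertex sets such that each closed neighbourhood is contained in a member, and each vertex belongs to at most $K$ members.

\begin{lemma}\label{lem:examples}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In a class of asymptotic dimension at most $d$ with control function $f$, every graph is $(d+1,f(2))$-clusterable.
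\item A graph with a neighbourhood cover of overlap $K$ by sets of weak diameter at most $D$ is $(K,D)$-clusterable.
\item Adding the edges of a graph of arboricity at most $\alpha$ to a $(K,D)$-clusterable graph gives a $(K+\alpha,D)$-clusterable graph. In particular, graphs of arboricity at most $\alpha$ are $(\alpha,0)$-clusterable.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (b), all sets $X_u$ are empty. For (a), the parts are the monochromatic components of $G^2$. Two neighbours of $v$ with the same colour lie in the same part.

For (b), assign each vertex $u$ to a member containing $N[u]$. The parts are the sets of vertices assigned to a common member. The member assigned to a neighbour of $v$ contains $v$, so $N(v)$ meets at most $K$ parts.

For (c), orient the new edges with out-degree at most $\alpha$, and add the out-neighbours of $u$ to $X_u$. The set in Definition~\ref{def:cluster}(c) gains only out-neighbours of $v$, and distances do not increase. For the last claim, start from an edgeless graph with singleton parts.
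\end{proof}

\subsection{Splittings}

We will work with auxiliary bipartite graphs. Their vertices are called \textbf{nodes}.

\begin{definition}
A \textbf{splitting} of $G$ is a bipartite graph $B$ with sides $L$ and $R$, together with a \textbf{host map} $h:L\cup R\to V(G)$. For each edge $ab$ with $a\in L$ and $b\in R$, we require $h(a)h(b)\in E(G)$. Distinct edges must give distinct ordered pairs $(h(a),h(b))$.
\end{definition}

Each vertex knows the nodes that it hosts, their sides, and their edges. Nodes are linearly ordered by the identifier of the host and then by a local index. One round on $B$ can be simulated in one round on $G$. Every subgraph of a splitting is again a splitting.

\section{The algorithm and its guarantee}\label{sec:algorithm}

\subsection{Assumptions}

From now on, $G$ is $(K,D)$-clusterable, and we fix witnesses $\PP$ and $(X_u)$. They appear only in the proofs. Put
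\[
 \kappa\coloneqq(K+1)(K+2).
\]
In this section and the next, $B$ is a splitting of $G$ with capacities $w$ on its nodes. A set $S\subseteq L$ is \textbf{small} if $h(S)$ has weak diameter at most $D$.

\subsection{Offers}

A left node $a$ offers an amount of at most $w(a)$ to each of its neighbours, working through them in increasing order. A right node $b$ accepts offers in increasing order of their senders until it has received $w(b)$.

\begin{definition}
Let $a\in L$ have neighbours $b_1<\dots<b_m$. A \textbf{length} for $a$ is a number $t_a\in[0,m\,w(a)]$. It is \textbf{complete} if $t_a=m\,w(a)$. A \textbf{profile} $t$ assigns a length to every left node. It determines the \textbf{offers} $o_t$ and the \textbf{accepted amounts} $g_t$ by
\begin{align*}
 o_t(ab_j)&\coloneqq\min\bigl\{w(a),\ \max\{0,\ t_a-(j-1)w(a)\}\bigr\},\\
 g_t(ab)&\coloneqq\min\Bigl\{o_t(ab),\ \max\Bigl\{0,\ w(b)-\sum_{a'\in N_B(b),\ a'<a}o_t(a'b)\Bigr\}\Bigr\}.
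\end{align*}
\end{definition}

\begin{fact}\label{fact:monotone}
Let $t$ and $t'$ be profiles with $t\le t'$ in every coordinate, and let $a\in L$ and $b\in R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $g_t(b)\le g_{t'}(b)\le w(b)$.
\item If $t_a=t'_a$, then $g_{t'}(a)\le g_t(a)$.
\item If $g_t(b)<w(b)$, then $g_t(e)=o_t(e)$ for every edge $e$ at $b$.
\end{enumerate}
\end{fact}
\begin{proof}
Summing the accepted amounts at $b$ in increasing order gives $g_t(b)=\min\{w(b),o_t(b)\}$. This proves (c). It also proves (a), because offers are nondecreasing in the lengths. In (b), the offers of $a$ are the same in both profiles. The subtracted sum in the definition of $g$ is at least as large for $t'$ as for $t$.
\end{proof}

The load $g_t(a)$ does not depend on the lengths of nodes after $a$. As a function of $t_a$, it is continuous, nondecreasing, and zero at $t_a=0$. We can therefore choose lengths greedily.

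\begin{definition}\label{def:run}
For $S\subseteq L$, the \textbf{local profile} $t^S$ is defined as follows. Nodes outside $S$ have length zero. The nodes $a\in S$ are processed in increasing order. Each takes the least length at which its accepted load equals $(K+1)w(a)$. If there is no such length, it takes the complete length. We write $g^S$ for $g_{t^S}$.
\end{definition}

Thus every $a\in S$ satisfies
\begin{equation}\label{eq:run}
 g^S(a)\le(K+1)w(a),\quad\text{with equality if $t^S_a$ is not complete.}
\end{equation}
For unit capacities, each node of $S$ simply proposes to its neighbours in order until $K+1$ of them have accepted or its list ends.

\subsection{\algname{MergedOffers}}

\begin{algorithm}[H]
\caption{\algname{MergedOffers}.}
\begin{algorithmic}[1]
\Require A splitting $B$ of $G$ with capacities $w$.
\Ensure A $w$-matching $y$ and a vertex cover $C$ of $B$ with $w(C)\le\kappa|y|$.
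\State Each $a\in L$ sets $t^*_a\gets\max\{t^S_a:S\text{ is small and }a\in S\}$.
\State Send the offers of the profile $t^*$ and compute $g^*\gets g_{t^*}$.
\State Set $C_R\gets\{b\in R:g^*(b)=w(b)\}$ and $C_L\gets\{a\in L:N_B(a)\not\subseteq C_R\}$.
\State Each $a\in L$ lowers its accepted amounts, starting from its last edge, until its load is $\min\{g^*(a),w(a)\}$. Call the result $y$.
\State Return $y$ and $C\gets C_L\cup C_R$.
\end{algorithmic}
\end{algorithm}

Singletons are small, so the maximum in the first step is defined. It is taken over finitely many sets. We have $t^S\le t^*$ for every small $S$.

\subsection{Correctness of \algname{MergedOffers}}

Different nodes may obtain their lengths from different runs. The next lemma shows that this causes no overload.

\begin{lemma}\label{lem:correct}
The set $C$ is a vertex cover of $B$, and $y$ is a $w$-matching with $|y|\ge|g^*|/(K+1)$. If all capacities are integers, then $y$ is integral.
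\end{lemma}
\begin{proof}
An edge whose right end is outside $C_R$ has its left end in $C_L$. Hence $C$ is a cover.

Fix $a\in L$, and choose a small set $S\ni a$ with $t^*_a=t^S_a$. Since $t^S\le t^*$, Fact~\ref{fact:monotone}(b) and \eqref{eq:run} give
\[
 g^*(a)\le g^S(a)\le(K+1)w(a).
\]
It follows that $y(a)=\min\{g^*(a),w(a)\}\ge g^*(a)/(K+1)$. Summing over $L$ proves the bound on $|y|$. The left loads respect the capacities by construction, and the right loads do so by Fact~\ref{fact:monotone}(a).

Suppose that the capacities are integers, and that all lengths before $a$ in a run are integers. Then the accepted load of $a$ is a piecewise linear function of $t_a$ with slopes $0$ and $1$ and integer breakpoints. The length chosen by $a$ is therefore an integer. By induction all local profiles are integral, and so are $t^*$, $g^*$, and $y$.
\end{proof}

\section{Approximation ratio of \algname{MergedOffers}}

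We now use the partition. For $P\in\PP$, the set $L_P\coloneqq L\cap h^{-1}(P)$ is small, so it is among the sets tried in the first step. Call an edge $ab$, with $a\in L$, \textbf{exceptional} if $h(b)\in X_{h(a)}$. Call it \textbf{regular} otherwise.

\begin{lemma}\label{lem:incomplete}
Let $I$ be the set of left nodes whose length in $t^*$ is not complete. Then $w(I)\le K|g^*|$.
\end{lemma}
\begin{proof}
Let $a\in I\cap L_P$. Since $t^{L_P}_a\le t^*_a$, the length $t^{L_P}_a$ is not complete either. By \eqref{eq:run}, we have $g^{L_P}(a)=(K+1)w(a)$.

Distinct edges at $a$ lead to distinct hosts, so at most $K$ of them are exceptional. Each carries at most $w(a)$. The regular edges at $a$ therefore carry at least $w(a)$ in $g^{L_P}$. Summing over $a$ and $P$ gives
\[
 w(I)\le\sum_{b\in R}\ \sum_{P\in\PP}\ \sum_{\substack{a\in L_P\\ ab\text{ regular}}}g^{L_P}(ab).
\]
Fix $b\in R$. By Definition~\ref{def:cluster}(c), applied to $v=h(b)$, the innermost sum is nonzero for at most $K$ parts $P$. For each of them, it is at most $g^{L_P}(b)$. Fact~\ref{fact:monotone}(a) gives $g^{L_P}(b)\le g^*(b)$. Hence $w(I)\le K\sum_b g^*(b)=K|g^*|$.
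\end{proof}

\begin{lemma}\label{lem:core}
\algname{MergedOffers} runs in $D+O(1)$ rounds, and its output satisfies $w(C)\le\kappa|y|$. Consequently,
\[
 |y|\ge\nu_w(B)/\kappa\qquad\text{and}\qquad w(C)\le\kappa\,\nu_w(B).
\]
\end{lemma}
\begin{proof}
Each $b\in C_R$ has $w(b)=g^*(b)$, so $w(C_R)\le|g^*|$. Now let $a\in C_L\setminus I$, and let $b\notin C_R$ be a neighbour of $a$. The length of $a$ is complete, so it offers $w(a)$ to $b$. By Fact~\ref{fact:monotone}(c), the whole offer is accepted. Thus $w(a)\le g^*(a)$, and $w(C_L\setminus I)\le|g^*|$. Lemmas~\ref{lem:incomplete} and~\ref{lem:correct} yield
\[
 w(C)\le(K+2)|g^*|\le(K+2)(K+1)|y|.
\]
The two consequences follow from $|y|\le\nu_w(B)\le w(C)$.

A small set containing $a$ is hosted within distance $D$ of $h(a)$. Its local profile depends only on its nodes, their neighbours, and their capacities. The first step can therefore be carried out in $D+O(1)$ rounds. The other steps use a constant number of exchanges along edges.
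\end{proof}

\section{Analysis of the amplification steps}

The problem is posed on a subgraph $H$ of $G$, and each vertex knows its edges in $H$. The main case is $H=G$. We improve the ratio $\kappa$ by calling \algname{MergedOffers} on a sequence of splittings. The same constants $K$ and $D$ serve for every call.

\subsection{Vertex cover}

The \textbf{double cover} $B$ of $H$ has nodes $v^L$ and $v^R$ for each vertex $v$, and edges $u^Lv^R$ and $v^Lu^R$ for each edge $uv$. It is a splitting of $G$. Given weights $r$ on $H$, we give both copies of $v$ capacity $r(v)$.

An $r$-matching $y$ of $B$ yields an $r$-matching $\pi$ of $H$ of value $|y|/2$, namely
\begin{equation}\label{eq:project}
 \pi(uv)\coloneqq\tfrac12\bigl(y(u^Lv^R)+y(v^Lu^R)\bigr).
\end{equation}
Conversely, an $r$-matching of $H$ can be copied onto both edges. Thus $\nu_r(B)=2\nu_r(H)$.

\begin{lemma}\label{lem:vc}
A vertex cover of $H$ of weight at most $(2+\eps)\nu_w(H)$ can be computed with $\lceil\kappa\ln(2\kappa/\eps)\rceil+1$ calls to \algname{MergedOffers}.
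\end{lemma}
\begin{proof}
Put $J\coloneqq\lceil\kappa\ln(2\kappa/\eps)\rceil$ and $r_0\coloneqq w$. For $0\le j<J$, run \algname{MergedOffers} on $B$ with capacities $r_j$. Let $\pi_j$ be obtained from its output by \eqref{eq:project}, and set $r_{j+1}(v)\coloneqq r_j(v)-\pi_j(v)$.

Lemma~\ref{lem:core} gives $|\pi_j|\ge\nu_{r_j}(H)/\kappa$. Adding $\pi_j$ to an $r_{j+1}$-matching gives an $r_j$-matching. Hence
\[
 \nu_{r_{j+1}}(H)\le\nu_{r_j}(H)-|\pi_j|\le(1-1/\kappa)\,\nu_{r_j}(H),
\]
and so $\nu_{r_J}(H)\le\eps\,\nu_w(H)/(2\kappa)$.

Make one more call with capacities $r_J$, and let $U$ be the set of hosts of the returned cover. Then $U$ covers $H$, and $r_J(U)\le\kappa\,\nu_{r_J}(B)\le\eps\,\nu_w(H)$. The sum $\pi\coloneqq\sum_j\pi_j$ is a $w$-matching of $H$, and $w(v)=r_J(v)+\pi(v)$ for all $v$. Therefore
\[
 w(U)\le r_J(U)+2|\pi|\le(2+\eps)\,\nu_w(H).\qedhere
\]
\end{proof}

\subsection{Matchings in splittings}

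All capacities are now equal to one. By Lemma~\ref{lem:correct}, \algname{MergedOffers} returns an ordinary matching. We first make it maximal outside a small set.

\begin{lemma}\label{lem:almost}
Let $B$ be a splitting and $0<\delta<1$. In $O((D+1)\kappa\log(\kappa/\delta))$ rounds, we can compute a matching $M$ and a node set $Z$ such that $|Z|\le\delta\,\nu(B)$ and $V(M)\cup Z$ covers $B$.
\end{lemma}
\begin{proof}
Repeatedly run \algname{MergedOffers} on the subgraph induced by the unmatched nodes, and add its matching to $M$. As in Lemma~\ref{lem:vc}, each call multiplies the matching number of this subgraph by at most $1-1/\kappa$. After $\lceil\kappa\ln(\kappa/\delta)\rceil$ calls, that number is at most $\delta\,\nu(B)/\kappa$. Let $Z$ be the cover returned by one further call.
\end{proof}

The auction of \cite{ALT21} uses maximal matchings. We use Lemma~\ref{lem:almost} in their place and permanently discard the sets $Z$.

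\begin{lemma}\label{lem:auction}
Let $B$ be a splitting and $\ell\ge1$ an integer. A matching of size at least $(1-3/\ell)\nu(B)$ can be computed deterministically in a number of rounds depending only on $K$, $D$, and $\ell$.
\end{lemma}
\begin{proof}
Write $\nu\coloneqq\nu(B)$. We maintain a matching $M$, a set $Z$ of discarded nodes, and an integer price $p(b)$ for each right node. Initially $M$ and $Z$ are empty and all prices are zero. For a left node $a$, put
\[
 q(a)\coloneqq\min\bigl(\{\ell\}\cup\{p(b):b\in N_B(a)\setminus Z\}\bigr).
\]
The node $a$ is \textbf{active} if it is unmatched, $a\notin Z$, and $q(a)<\ell$.

We run $T\coloneqq\ell^3+\ell$ phases. In each phase, form the subgraph of all edges $ab$ such that $a$ is active, $b\notin Z$, and $p(b)=q(a)$. Apply Lemma~\ref{lem:almost} to it with $\delta=1/(\ell T)$, obtaining $M'$ and $Z'$. For each $ab\in M'$, the node $b$ leaves its old partner, if it has one, is matched to $a$, and raises its price by one. Finally, add $Z'$ to $Z$.

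At all times $|Z|\le\nu/\ell$. Prices, the values $q(a)$, and $|M|$ never decrease. Prices are at most $\ell$, and a right node is matched exactly when its price is positive. Every edge $ab\in M$ satisfies
\begin{equation}\label{eq:price}
 p(b)\le q(a)+1.
\end{equation}
Indeed, this holds when the edge enters $M$, and $p(b)$ does not change while the edge stays in $M$.

\emph{Few nodes are active.}
Suppose that $a$ is active at the start of a phase, and is neither matched nor discarded in that phase. Then each of its cheapest undiscarded neighbours lies in $V(M')\cup Z'$. Each of them raises its price or is discarded, so $q(a)$ increases.

Let $A_j$ be the set of active nodes after phase $j$, where $j\ge\ell$. Every $a\in A_j$ lost a partner in one of the phases $j-\ell+1,\dots,j$. Otherwise it was active throughout these phases, and $q(a)$ increased $\ell$ times, contrary to $q(a)<\ell$.

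Each loss of a partner comes with a price increase. The final prices sum to at most $\ell\nu$, and each loss is counted for at most $\ell$ values of $j$. Hence $\sum_{j=\ell}^{T}|A_j|\le\ell^2\nu$. Some $j$ in this range therefore has $|A_j|\le\nu/\ell$.

\emph{The matching is large.}
Consider the state after this phase $j$. Give weight $1$ to each discarded node. Give weight $1-q(a)/\ell$ to every other left node $a$, and weight $p(b)/\ell$ to every other right node $b$. This is a fractional vertex cover, since $q(a)\le p(b)$ for every edge $ab$ with $b\notin Z$.

Charge the weight of each discarded node to $Z$. By \eqref{eq:price}, the remaining weight on an edge of $M$ is at most $1+1/\ell$. An unmatched undiscarded node has weight zero unless it is active, and then its weight is at most one. Thus
\[
 \nu\le(1+1/\ell)|M|+|Z|+|A_j|\le|M|+3\nu/\ell.
\]
The later phases do not decrease $|M|$.
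\end{proof}

\subsection{Matchings in general graphs}

\begin{lemma}\label{lem:random}
For every integer $k\ge4$, a randomized algorithm returns a matching of $H$ of expected size at least $(1-3/k)\nu(H)$. Its number of rounds depends only on $K$, $D$, and $k$. Each vertex tosses $k2^k$ fair coins.
\end{lemma}
\begin{proof}
Write $\nu\coloneqq\nu(H)$. Start with $M=\varnothing$ and repeat the following step $k2^k$ times. Each unmatched vertex chooses a random side. For each edge of $M$, the endpoint with the smaller identifier chooses a random side, and the other endpoint takes the opposite one. The edges of $H$ between the two sides form a splitting $B$ containing $M$. Replace $M$ by the matching $M'$ that Lemma~\ref{lem:auction} finds in $B$ for $\ell=3k2^k$. Then $|M'|\ge\nu(B)-2^{-k}\nu/k$.

Fix $M$ and a maximum matching $M^*$ of $H$. Their symmetric difference contains at least $\nu-|M|$ disjoint $M$-augmenting paths. At most $\nu/k$ of these contain more than $k$ edges of $M^*$. A path with $i$ edges of $M^*$ lies in $B$ with probability $2^{-i}$, because the sides of its two ends and of its $i-1$ edges of $M$ are chosen independently. Hence
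\[
 \E\,\nu(B)\ge|M|+2^{-k}\bigl((1-1/k)\nu-|M|\bigr).
\]
This also holds when the bracket is negative, since $M$ lies in $B$. It follows that
\[
 (1-2/k)\nu-\E|M'|\le(1-2^{-k})\bigl((1-2/k)\nu-|M|\bigr).
\]
After $k2^k$ steps, the expected size is at least $(1-2/k)\nu-e^{-k}\nu\ge(1-3/k)\nu$.
\end{proof}

\subsection{Removing the randomness}

We use Edmonds' description of the matching polytope \cite{Edm65}. A nonnegative edge vector is a convex combination of matchings if and only if all its loads are at most one and, for every $s\ge1$, its sum over the edges inside any set of $2s+1$ vertices is at most $s$.

\begin{lemma}\label{lem:sparsify}
Let $k\ge4$ be an integer, and let $x$ be a rational convex combination of matchings of $H$. Suppose that each value $x(e)$ is known to the ends of $e$. In a number of rounds depending only on $K$, $D$, and $k$, we can compute deterministically a subgraph $H'$ of $H$ with maximum degree at most $2k^3$ and $\nu(H')\ge(1-4/k)|x|$.
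\end{lemma}
\begin{proof}
Call an edge \textbf{light} if $x(e)\le k^{-3}$, and \textbf{heavy} otherwise. Let $\lambda$ be the restriction of $x$ to the light edges. Direct every light edge towards its end with the larger identifier.

Each vertex greedily packs its outgoing light edges into groups of $x$-weight at most $k^{-2}$. It does the same, separately, with its incoming light edges. In each of the two packings, every group except the last has weight at least $(1-1/k)k^{-2}$.

Make each outgoing group a left node and each incoming group a right node. Each light edge joins the two groups that contain it. This gives a splitting $B$, and $k^2\lambda$ is a fractional matching of $B$. Since $B$ is bipartite, $\nu(B)\ge k^2|\lambda|$. Lemma~\ref{lem:auction} with $\ell=3k$ finds a matching $F$ of $B$ with $|F|\ge(1-1/k)k^2|\lambda|$. We regard $F$ as a set of edges of $H$.

Let $H'$ consist of $F$ and the heavy edges. Put $x'(e)\coloneqq k^{-2}$ on $F$ and $x'(e)\coloneqq x(e)$ on heavy edges. Then $|x'|\ge(1-1/k)|x|$. A vertex $v$ has at most one edge of $F$ in each of its groups, so
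\[
 x'(v)\le x(v)-\lambda(v)+\frac{\lambda(v)}{1-1/k}+\frac2{k^2}
 \le\frac{k}{k-1}+\frac2{k^2}\le1+\frac2k.
\]
The last inequality uses $k\ge4$. Every edge of $H'$ has $x'(e)\ge k^{-3}$, which gives the degree bound.

Let $W$ be a set of $2s+1$ vertices. If $2s+1\le k$, then $W$ spans at most $s(2s+1)\le sk$ edges. The heavy ones contribute at most $s$ to the sum of $x'$ inside $W$, and the edges of $F$ contribute at most $s/k$. If $2s+1>k$, the bound on the loads shows that this sum is at most
\[
 (1+2/k)(s+1/2)\le(1+2/k)(1+1/k)\,s.
\]
By Edmonds' theorem, $x'$ divided by $(1+2/k)(1+1/k)$ is a convex combination of matchings of $H'$. Its value is at least $(1-4/k)|x|$, so one of these matchings is at least that large.
\end{proof}

\section{Main results and proofs}

In both theorems, $G$ is any $(K,D)$-clusterable network, $H$ is any subgraph of $G$, and $0<\eps<1$. Recall that $\kappa=(K+1)(K+2)$.

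\begin{theorem}\label{thm:A}
There is a deterministic algorithm with the following guarantee. For arbitrary nonnegative rational vertex weights, it returns a vertex cover of $H$ whose weight is at most $2+\eps$ times the minimum. It runs in
\[
 O\bigl((D+1)\,\kappa\log(\kappa/\eps)\bigr)
\]
rounds and needs no knowledge of $n$ or of the maximum degree.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:vc}. Each call takes $D+O(1)$ rounds by Lemma~\ref{lem:core}, and $\nu_w(H)$ is a lower bound on the weight of every cover.
\end{proof}

\begin{theorem}\label{thm:B}
There is a constant $c=c(K,D,\eps)$ for which the following algorithms exist.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A randomized $c$-round algorithm that always returns a matching of $H$, with expected size at least $(1-\eps)\nu(H)$.
\item A deterministic algorithm that returns a matching of $H$ of size at least $(1-\eps)\nu(H)$ in $c+O(\eps^{-2}\log^* n)$ rounds.
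\item A deterministic $c$-round algorithm with the same size guarantee when $H$ is bipartite and its sides are given.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $k\coloneqq\lceil8/\eps\rceil$. Part~(a) is Lemma~\ref{lem:random}, and part~(c) is Lemma~\ref{lem:auction} with $\ell=k$.

For (b), let $x(e)$ be the probability that the algorithm of Lemma~\ref{lem:random} selects $e$. This event depends on a ball of constant radius and on finitely many coins. The ends of $e$ compute $x(e)$ exactly by collecting the ball and enumerating the coins. The vector $x$ is a convex combination of matchings, and $|x|\ge(1-3/k)\nu(H)$.

Apply Lemma~\ref{lem:sparsify} to obtain $H'$. Even, Medina, and Ron \cite{EMR15} give a deterministic $(1-\gamma)$-approximation of maximum matching on graphs of maximum degree $\Delta$ in $\Delta^{O(1/\gamma)}+O(\gamma^{-2}\log^* n)$ rounds. We run it on $H'$ with $\gamma=1/k$ and $\Delta=2k^3$. The result has size at least
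\[
 (1-1/k)(1-4/k)(1-3/k)\,\nu(H)\ge(1-\eps)\,\nu(H).\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Classes of finite asymptotic dimension}

Lemma~\ref{lem:examples}(a) gives the result announced in the title.

\begin{corollary}\label{cor:asdim}
Theorems~\ref{thm:A} and~\ref{thm:B} hold on every class of asymptotic dimension at most $d$ with control function $f$, with $K=d+1$ and $D=f(2)$.
\end{corollary}

The following dense classes are known to have finite asymptotic dimension.
\begin{itemize}
\item String graphs, and region intersection graphs over any proper minor-closed class \cite{ABD25}.
\item Intersection graphs of compact convex sets of bounded aspect ratio in a fixed Euclidean space, such as balls of arbitrary radii \cite{DN22}.
\item Graphs excluding a fixed string graph as an induced minor, or a fixed planar graph as a fat minor \cite{HIMW26}.
\end{itemize}
Our algorithms need no geometric representation of the input.

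\subsection{Classes of bounded merge-width}

Drabik and coauthors \cite[Theorem~8.8]{DDG26} prove that every class of bounded merge-width has neighbourhood covers of bounded overlap and bounded radius. Together with Lemma~\ref{lem:examples}(b), this gives a second corollary.

\begin{corollary}
Theorems~\ref{thm:A} and~\ref{thm:B} hold, with constant $K$ and $D$, on every class of bounded merge-width.
\end{corollary}

Such classes include all classes of bounded twin-width, and hence of bounded clique-width \cite{DT25}. They need not have finite asymptotic dimension. By Lemma~\ref{lem:examples}(c), the conclusions of both corollaries remain true after we add an unknown edge set of bounded arboricity to each graph.

\subsection{Constraints on pairs of nearby vertices}

Fix $\rho\ge1$. Suppose that each constraint requires the solution to contain one of two given vertices at distance at most $\rho$, and that both vertices know the constraint. This is an additive local minimization problem of the kind studied in \cite{BDG26,Waw26}. It is also the vertex cover problem on a subgraph of $G^\rho$.

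If $G$ comes from a class as in Corollary~\ref{cor:asdim}, the colouring at scale $2\rho$ shows that $G^\rho$ is $(d+1,f(2\rho))$-clusterable. One round on $G^\rho$ costs $\rho$ rounds on $G$. Hence every such problem, with arbitrary weights, has a deterministic constant-round $(2+\eps)$-approximation on the class.

\section{Comparison and limitations}\label{sec:limits}

Table~\ref{tab:comparison} places Theorem~\ref{thm:A} next to earlier results. The two transfers apply to many more problems than ours. For vertex cover, Theorem~\ref{thm:A} removes their source algorithm and their local niceness assumption. Our hypothesis contains bounded arboricity. We do not claim that it contains bounded neighbourhood independence.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\caption{Deterministic constant-round guarantees for vertex cover.}
\label{tab:comparison}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{.52\textwidth}l@{}}
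\toprule
Result & Assumption & Ratio\\
\midrule
\cite{ASW26} & An excluded minor & $2$\\
\cite{Sol18} & Bounded arboricity & $2+\eps$\\
\cite{BDG26} & Dimension $d$, a source of ratio $\alpha$, local niceness & $\alpha(d+1)+1$\\
\cite{Waw26} & The same, with niceness at a larger scale & $\alpha+\eta$\\
Theorem~\ref{thm:A} & Any one of finite dimension, bounded merge-width, or bounded arboricity & $2+\eps$\\
\bottomrule
\end{tabular}
\end{table}

No deterministic algorithm finds an independent set of size $\Omega(n)$ on $n$-vertex cycles in $o(\log^* n)$ rounds \cite{CHW08,LW08}. The complement of a $(2-\eps)$-approximate vertex cover would be such a set. Thus the constant $2$ in Theorem~\ref{thm:A} is optimal on every class containing all cycles. The line graph of a cycle is a cycle, so the same lower bound shows that the term $\log^* n$ in Theorem~\ref{thm:B}(b) is necessary. The dependence on $K$ cannot be removed either. Every graph of maximum degree $K$ is $(K,0)$-clusterable, so the lower bound of \cite{KMW16} applies. We do not know the best dependence on $K$.

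Theorem~\ref{thm:A} does not extend to all additive local problems. Unit disk graphs have finite asymptotic dimension \cite{DN22}, but dominating set on them has no deterministic constant-round constant-factor approximation \cite{LW08}. Our proof also stops at constraints with two vertices. With three vertices, an offer must be accepted twice, and additional offers can reduce the number of successful ones. We have not treated edge weights or bounded message size.

We leave two problems open. Does finite asymptotic dimension give a constant-round constant-factor approximation for hitting sets of bounded size and bounded diameter? Does it give a constant-factor approximation of dominating set in $O(\log^* n)$ rounds, at least on hereditary classes?

\begin{thebibliography}{HIMW26}

\bibitem[ABD$^+$25]{ABD25}
T.~Abrishami, M.~Bria\'nski, J.~Davies, X.~Du, J.~Masa\v{r}\'ikov\'a, P.~Rz\k{a}\.zewski, and B.~Walczak.
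\emph{Burling graphs in graphs with large chromatic number}. arXiv:2510.19650, 2025.

\bibitem[ALT21]{ALT21}
S.~Assadi, S.~C.~Liu, and R.~E.~Tarjan.
\emph{An auction algorithm for bipartite matching in streaming and massively parallel computation models}. SOSA 2021.

\bibitem[AS26]{AS26}
S.~Amiri and S.~Siebertz.
\emph{Almost Optimal Constant-Round Approximation of Dominating Set in Graph Classes with Excluded Minors}. arXiv:2610.09618, 2026.

\bibitem[ASW26]{ASW26}
S.~Amiri, S.~Siebertz, and W.~Wawrzyniak.
\emph{An Exact Local Factor Two for Vertex Cover in Graphs Excluding a Minor}. arXiv:2612.00243, 2026.

\bibitem[BDG$^+$26]{BDG26}
M.~Bonamy, A.~Das, C.~Gavoille, T.~Picavet, J.~Suomela, and A.~Wesolek.
\emph{Meta-Theorems for Cuttable Distributed Problems}. PODC 2026. Full version at arXiv:2605.19157.

\bibitem[BE81]{BE81}
R.~Bar-Yehuda and S.~Even.
\emph{A linear-time approximation algorithm for the weighted vertex cover problem}. Journal of Algorithms, 2, 198--203, 1981.

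\bibitem[BGPW25]{BGPW25}
M.~Bonamy, C.~Gavoille, T.~Picavet, and A.~Wesolek.
\emph{Local Constant Approximation for Dominating Set on Graphs Excluding Large Minors}. arXiv:2504.01091, 2025.

\bibitem[BMN$^+$25]{BMN25}
S.~Brandt, Y.~Maus, A.~Narayanan, F.~Schager, and J.~Uitto.
\emph{On the Locality of Hall's Theorem}. SODA 2025. arXiv:2501.03649.

\bibitem[BO19]{BO19}
L.~Barenboim and G.~Oren.
\emph{Distributed Backup Placement in One Round and its Applications to Maximum Matching Approximation and Self-Stabilization}. arXiv:1908.05700, 2019.

\bibitem[CHW08]{CHW08}
A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak.
\emph{Fast Distributed Approximations in Planar Graphs}. DISC 2008, pp.~78--92.

\bibitem[DDG$^+$26]{DDG26}
K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, M.~Pilipczuk, and S.~Toru\'nczyk.
\emph{Variants of Merge-Width and Applications}. arXiv:2602.23867, 2026.

\bibitem[DN22]{DN22}
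Z.~Dvo\v{r}\'ak and S.~Norin.
\emph{Asymptotic dimension of intersection graphs}. arXiv:2202.07293, 2022.

\bibitem[DT25]{DT25}
J.~Dreier and S.~Toru\'nczyk.
\emph{Merge-width and first-order model checking}. STOC 2025.

\bibitem[Edm65]{Edm65}
J.~Edmonds.
\emph{Maximum matching and a polyhedron with $0,1$-vertices}. Journal of Research of the National Bureau of Standards, 69B, 125--130, 1965.

\bibitem[EMR15]{EMR15}
G.~Even, M.~Medina, and D.~Ron.
\emph{Distributed maximum matching in bounded degree graphs}. ICDCN 2015.

\bibitem[GS62]{GS62}
D.~Gale and L.~S.~Shapley.
\emph{College admissions and the stability of marriage}. American Mathematical Monthly, 69, 9--15, 1962.

\bibitem[HIMW26]{HIMW26}
R.~Hickingbotham, F.~Illingworth, P.~Micek, and B.~Walczak.
\emph{Asymptotic dimension of graphs excluding an induced or fat minor}. arXiv:2610.22495, 2026.

\bibitem[KMW16]{KMW16}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
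\emph{Local Computation: Lower and Upper Bounds}. Journal of the ACM, 63(2), Article 17, 2016.

\bibitem[Knu76]{Knu76}
D.~E.~Knuth.
\emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem[Kuh05]{Kuh05}
F.~Kuhn.
\emph{The Price of Locality: Exploring the Complexity of Distributed Coordination Primitives}. PhD thesis, ETH Zurich, 2005.

\bibitem[Log26]{Log26}
\emph{Logarithmic-Time Deterministic Distributed Maximum Matching Approximation}. Preprint, arXiv:2612.31829.

\bibitem[LPP15]{LPP15}
Z.~Lotker, B.~Patt-Shamir, and S.~Pettie.
\emph{Improved distributed approximate matching}. Journal of the ACM, 62(5), 2015.

\bibitem[LW08]{LW08}
C.~Lenzen and R.~Wattenhofer.
\emph{Leveraging Linial's locality limit}. DISC 2008, pp.~394--407.

\bibitem[Max26]{Max26}
\emph{Deterministic Distributed Maximal Matching in Nearly-Logarithmic Time}. Preprint, arXiv:2612.43798.

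\bibitem[Sol18]{Sol18}
S.~Solomon.
\emph{Local Algorithms for Bounded Degree Sparsifiers in Sparse Graphs}. ITCS 2018. arXiv:2105.02084.

\bibitem[ST93]{ST93}
D.~B.~Shmoys and \'E.~Tardos.
\emph{An approximation algorithm for the generalized assignment problem}. Mathematical Programming, 62, 461--474, 1993.

\bibitem[Waw26]{Waw26}
W.~Wawrzyniak.
\emph{Almost Lossless Transfer for Cuttable Distributed Problems}. Preprint, October 2026.

\end{thebibliography}
\end{document}
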